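\documentclass{article}
\usepackage[centertags]{amsmath}
\usepackage{amssymb}

\begin{document}

\title{The classification of superpositions of traveling waves and the rigidity of the linear structure of the Camassa-Holm equation with dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the solutions of the Camassa-Holm equation with dispersion that are finite sums $\sum g_j(t)\phi_j(x-q_j(t))$ with arbitrary smooth profiles, amplitudes and distinct phases. Locally on a dense open set, such a solution is a single traveling wave, a self-similar wave, or a member of the exponential family given by the implicit linear structure. For constant amplitudes and speeds the classification is global and holds for weak solutions with $H^1_{\rm loc}$ profiles. We also prove that the exponential family, the constants and the ramps are the only solutions that remain entire in $x$ during an interval of time.
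\end{abstract}

\section{Introduction}

The Camassa-Holm equation \cite{CH} is a model of shallow water waves. Its form with linear dispersion, due to Dullin, Gottwald and Holm \cite{DGH}, is
\begin{equation}\label{DGH}
u_t+2ku_x+3uu_x-\varepsilon(u_{xxt}+2u_xu_{xx}+uu_{xxx})+\gamma u_{xxx}=0 .
\end{equation}
We allow any real $k,\gamma$ and $\varepsilon\ne0$, and put $u_0=-k-\frac{\gamma}{2\varepsilon}$, $c_0=-k-\frac{3\gamma}{2\varepsilon}$. Three families of solutions are known:
\begin{align}
u&=\phi(x-ct),\tag{I}\\
u&=u_0+\frac{1}{t-t_0}\,\phi\big(x-c_0t-\delta\log|t-t_0|\big),\tag{II}\\
u&=u_0+a(t)e^{x/\sqrt\varepsilon}+b(t)e^{-x/\sqrt\varepsilon}.\tag{III}
\end{align}
In (I) and (II), $\phi$ solves a third order ODE. In (III), $a$ and $b$ are arbitrary functions, and real solutions are trigonometric when $\varepsilon<0$.

Liu \cite{Liu} classified the classical waves (I). For $\varepsilon>0$, Lenells \cite{Le} classified the bounded weak ones, and Galtung and Grunert \cite{GG} showed that the stumpons among them are not conservative. Family (II) is a similarity reduction listed by Clarkson, Mansfield and Priestley \cite{CMP}. It is governed by the third Painlev\'e equation \cite{Ho,BH}. Family (III) is the superposition of multi-solutions that Liu \cite{Liu} drew from an implicit linear structure; the underlying factorization goes back to Gilson and Pickering \cite{GP}. These works treat one wave at a time or construct particular sums. To our knowledge it has not been determined which other sums of waves are solutions.

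In the present paper we answer this question for any finite number of waves with distinct phases. Theorem 1 classifies the solutions that are entire in $x$. Theorem 2 shows that smooth superpositions with arbitrary profiles give nothing beyond (I)--(III). Theorem 3 shows that a weak solution which is a finite sum of traveling waves is a single wave or belongs to (III). Results in a similar spirit are known for Euler flows with finitely many Fourier modes \cite{EHS,KY}; here no form of the profiles is prescribed. Our proofs use the maximum modulus method of Wiman, Valiron and Macintyre \cite{Ma,Ha}, and a variant of Levi-Civita's classical argument on translates that span a finite-dimensional space.

Renaming $x-c_0t$ as $x$ and $u-u_0$ as $u$ turns Eq.(\ref{DGH}) into
\begin{equation}\label{E}
m_t+um_x+2u_xm=0,\qquad m=Au,\qquad A=1-\varepsilon\partial_x^2 .
\end{equation}
We work with Eq.(\ref{E}), so that $u_0=c_0=0$ and (III) means $m=0$. We write $B(f)=f(Af)'+2f'Af$. For solutions holomorphic in $x$, dividing $x$ and $u$ by the possibly imaginary number $\sqrt\varepsilon$ gives $\varepsilon=1$.

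\section{Classification of entire solutions}

\textbf{Theorem 1}: Let $I$ be a real interval and let $u:\mathbb C\times I\to\mathbb C$ solve Eq.(\ref{E}). Suppose that $u$ and $u_t$ are continuous and that $u$ is entire in $x$. Then $m\equiv0$, or $u$ is constant, or $u$ is a ramp $\frac{x-x_0}{3(t-t_0)}$.

\medskip
\textbf{Proof}: We may take $\varepsilon=1$ and $I$ compact. Along the complex characteristics $\dot x=u$ we have $\dot m=-2u_xm$. By the identity theorem, if $m$ vanishes identically at one time, it does so at all times. We therefore assume $m(\cdot,t)\not\equiv0$ for every $t$.

Let $M(r)=\max\{|u(x,t)|:|x|=r,\ t\in I\}$. The function $\log M(e^s)$ is convex; let $\nu(s)$ be its right derivative. If $\nu$ is bounded, $u$ is a polynomial in $x$ of some degree $n$. The coefficient of $x^{2n-1}$ in Eq.(\ref{E}) excludes $n\ge2$. For $u=\alpha x+\beta$ we get $\dot\alpha=-3\alpha^2$ and $\dot\beta=-3\alpha\beta$, which gives the constants and the ramps. It remains to show that $\nu\to\infty$ is impossible.

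\medskip
Step 1: $\log M(r)\sim r$.

It suffices to prove $\nu(s)e^{-s}\to1$. Otherwise, by monotonicity, there are $\theta>0$ and intervals of length $\theta$, tending to infinity, on which $|\log(\nu e^{-s})|\ge\theta$. The tails of the positive measure $-d(1/\nu)$ have mass tending to zero. The weak type inequality for the Hardy-Littlewood maximal function gives points $s_k$ in these intervals and $\eta_k\to0$ with
\[
|1/\nu(s)-1/\nu(s_k)|\le\eta_k|s-s_k|\qquad(|s-s_k|\le1).
\]
Put $\nu_k=\nu(s_k)$ and $M_k=M(e^{s_k})$. Then $\log M(e^{s_k+\zeta/\nu_k})=\log M_k+\zeta+o(1)$ for bounded real $\zeta$.

Choose $|x_k|=e^{s_k}$ and $t_k$ with $|u(x_k,t_k)|=M_k$, and put $\lambda_k=\nu_k/x_k$. Then $|\lambda_k|$ stays away from $1$, and $M_k|\lambda_k|\to\infty$. Define
\[
U_k(z,\tau)=\frac{u\big(x_k+z/\lambda_k,\ t_k+\tau/(M_k|\lambda_k|)\big)}{u(x_k,t_k)} .
\]
Here $\tau$ runs over $[0,1]$ or $[-1,0]$, chosen so that the time stays in $I$. For bounded $z$ we have $|U_k|\le e^{{\rm Re}\,z+o(1)}$. By the theorems of Montel and Liouville,
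\[
U_k=C_k(\tau)e^z+o(1),\qquad C_k(\tau)=U_k(0,\tau),\qquad C_k(0)=1,
\]
uniformly in $\tau$ and locally uniformly in $z$.

Insert this in Eq.(\ref{E}), divide by $1+|\lambda_k|^2$ and integrate in $\tau$. We get
\[
\frac{1-\lambda_k^2}{1+|\lambda_k|^2}\Big[(C_k(\tau)-1)e^z+3\omega_ke^{2z}\int_0^\tau C_k^2\Big]=o(1),\qquad|\omega_k|=1 .
\]
The first factor stays away from zero. Hence both $C_k-1$ and $\int_0^\tau C_k^2$ tend to zero uniformly, which is absurd.

\medskip
Step 2: $m=O(e^{3|x|/4})$, uniformly in $t$.

Suppose not. By Step 1, $m=O(e^{2|x|})$. So for $\eta>0$ the function $|m|\exp(-\frac34|x|-\eta|x|^2)$ has a maximum point $(x_\eta,t_\eta)$. Put $r=|x_\eta|$ and $K=|m(x_\eta,t_\eta)|$. As $\eta\to0$ the maximum tends to infinity. Thus $r\to\infty$, $K\ge e^{3r/4+\eta r^2}$, and $\eta r$ is bounded.

Using a subsequence and the symmetry $u\mapsto-u(-x,t)$, we assume
\[
c={\rm Re}\,x_\eta/r\ge0,\qquad(\tfrac34+2\eta r)\bar x_\eta/r\to\lambda .
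\]
Then $\lambda\ne0$ and ${\rm Re}\,\lambda\ge0$. Maximality and Cauchy's estimate give, for all $t\in I$,
\begin{align}
|m(x_\eta+z,t)|&\le Ke^{{\rm Re}(\lambda z)+o(1)}&&(z\mbox{ bounded}),\label{loc}\\
|m|+|m_x|&\le CKe^{-3s/4}&&(x=(1-s/r)x_\eta,\ 0\le s\le r).\label{ray}
\end{align}

The functions $u_\pm=u\pm u_x$ satisfy $\partial_xu_\pm=\pm(u_\pm-m)$. Put $\alpha(t)=u_+(x_\eta,t)$. On the segment in (\ref{ray}), integrate the equation for $u_-$ from $0$ and the one for $u_+$ from $x_\eta$. This gives
\[
|u_-|\le CKe^{-3s/4},\qquad|u_+|\le C(|\alpha|+K)e^{-cs+s/4}.
\]
Since $c\le1$, Eq.(\ref{E}) yields $|m_t|\le CK(|\alpha|+K)e^{-cs-s/2}$ there. As $e^r\le K^2$, we obtain
\[
|\dot\alpha|=\Big|e^{x_\eta}\partial_tu_+(0,t)-\int_0^{x_\eta}e^{x_\eta-x}m_t\,dx\Big|\le CK(|\alpha|+K).
\]
Put $S=|\alpha(t_\eta)|+K$ and $t=t_\eta+\tau/S$, with $\tau$ as in Step 1. By Gronwall's inequality $\alpha(t)=\alpha(t_\eta)+O(K)$. Therefore, for bounded $z$,
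\begin{equation}\label{ker}
u(x_\eta+z,t)=\tfrac12\alpha(t_\eta)e^z+O(K).
\end{equation}

Now $u(x_\eta+z,t)/S$ is locally bounded. By (\ref{loc}) and Eq.(\ref{E}), $m(x_\eta+z,t)/m(x_\eta,t_\eta)$ is locally bounded and uniformly Lipschitz in $\tau$. Along a subsequence the latter converges locally uniformly. By (\ref{loc}) and Liouville's theorem its limit is $\Gamma(\tau)e^{\lambda z}$, with $\Gamma(0)=1$. The former converges weakly$^*$ to some $U$, entire in $z$, and $m(x_\eta,t_\eta)/S\to\theta$. For almost every $\tau$,
\[
\dot\Gamma+\Gamma(\lambda U+2U_z)=0,\qquad U-U_{zz}=\theta\Gamma e^{\lambda z}.
\]
So $\lambda U+2U_z$ is independent of $z$ for almost every small $\tau$. If $\theta\ne0$, applying $1-\partial_z^2$ shows that $3\lambda\theta\Gamma e^{\lambda z}$ is independent of $z$, which is false. If $\theta=0$, then (\ref{ker}) gives $U=\omega e^z$ with $|\omega|=\frac12$. This forces $\lambda=-2$, which is also false.

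\medskip
Step 3: the contradiction.

Step 2 and Cauchy's estimate give $|\partial_x^nm|\le C\sqrt{n+1}\,(3/4)^ne^{3|x|/4}$. Thus $v=\sum_{j\ge0}\partial_x^{2j}m$ converges, $Av=m$, and $v,v_x=O(e^{3|x|/4})$. Hence
\[
u=a(t)e^x+b(t)e^{-x}+v
\]
with continuous $a,b$. By Step 1, $a$ and $b$ do not both vanish identically. By symmetry let $a(t_0)\ne0$ at an interior time $t_0$. Choose a real $\vartheta$ with $a(t_0)e^{i\vartheta}<0$.

In the coordinate $Y=e^{i\vartheta-x}$, the characteristics in the sector $|\arg Y|\le\pi/4$, $|Y|\le1$ satisfy
\[
\dot Y=-a(t)e^{i\vartheta}+O(|Y|^{1/4}).
\]
Thus $\dot Y$ is close to the positive number $|a(t_0)|$ when $Y$ and $t-t_0$ are small. Consequently there is $t_1>t_0$ such that, for all large real $\xi$, the characteristic issued from $\xi+i\vartheta$ at time $t_0$ stays in the sector up to $t_1$, with $|Y|\ge\frac12|a(t_0)|(t-t_0)$. Its end point lies in a fixed compact set of the $x$-plane. Along it,
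\[
\frac d{dt}(me^{2x})=2(u-u_x)\,me^{2x},\qquad u-u_x=O\big((t-t_0)^{-3/4}\big).
\]
The last bound is integrable, so $m(\xi+i\vartheta,t_0)=O(e^{-2\xi})$. But the indicator function of a nonzero entire function of exponential type at most $3/4$ is at least $-3/4$ in every direction \cite[Ch.~5]{Bo}. Hence $m(\cdot,t_0)\equiv0$, a contradiction. $\square$

\section{Classification of superpositions of multi-solutions}

We now consider
\begin{equation}\label{S}
u=\sum_{j=1}^Ng_j(t)\,\phi_j(x-q_j(t)).
\end{equation}
This is the ansatz of \cite{Liu}, with the exponentials replaced by arbitrary profiles. We need two lemmas, in which $\varepsilon=1$.

\medskip
\textbf{Lemma 1}: Let $F$ be a finite sum of terms $y^\rho(\log y)^lf(y)$, with $\rho$ real and $f$ holomorphic at $0$. Let $\mathcal L$ be a linear differential operator of order at most three with coefficients holomorphic at $0$. If $B(F)+\mathcal LF$ is holomorphic at $0$, then $F$ is bounded as $y\to0$ along a ray. In particular $F$ cannot have a pole.

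\medskip
\textbf{Proof}: Otherwise $F$ has a leading term $cy^\rho\log^ly$ with $\rho<0$, or with $\rho=0$ and $l\ge1$. In the first case
\[
B(F)\sim-c^2\rho(\rho-1)(3\rho-2)y^{2\rho-3}\log^{2l}y,\qquad\mathcal LF=O(y^{\rho-3}\log^ly).
\]
In the second, $B(F)\sim-2lc^2y^{-3}\log^{2l-1}y$ and $\mathcal LF=O(y^{-3}\log^{l-1}y)$. In neither case can $B(F)$ be cancelled. $\square$

\medskip
\textbf{Lemma 2}: Suppose (\ref{S}) solves Eq.(\ref{E}) near $(0,0)\in\mathbb C^2$. Let all $g_j,q_j,\phi_j$ be holomorphic at $0$, with $g_j(0)\ne0$, $q_j(0)=0$, and the $\dot q_j(0)$ distinct. Then $m=0$, or there are constants $\alpha_0,\alpha_1,\beta$, not all zero, such that
\begin{equation}\label{inv}
(\alpha_0+\alpha_1t)u_t+\beta u_x+\alpha_1u=0 .
\end{equation}

\textbf{Proof}: If all $\phi_j$ are entire, this follows from Theorem 1. Suppose they are not.

\medskip
Step 1: isolating a singularity.

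Let $R_j$ be the radius of convergence of $\phi_j$, and $R=\min R_j<\infty$. Relabel so that $R_1=R$ and $\dot q_1(0)$ is a vertex of the convex hull of $\{\dot q_j(0):R_j=R\}$. Let $y_*$ be a singular point of $\phi=\phi_1$ with $|y_*|=R$. The numbers $\dot q_1(0)-\dot q_i(0)$ with $i\ne1$ and $R_i=R$ lie in an open half-plane bounded by a line through $0$. So there are arbitrarily small complex $t_1$ with
\[
|y_*+q_1(t_1)-q_i(t_1)|<R_i\qquad(i\ge2).
\]
Put $g=g_1$, $y=x-q_1(t)$, and
\[
u=g(\phi+w),\qquad w(y,t)=\sum_{i\ge2}\frac{g_i}{g}\,\phi_i(y+q_1-q_i).
\]
Then $w$ is holomorphic for $y$ in a convex neighborhood $G$ of $[0,y_*]$ and $t$ near a small closed disc $T$ centered at $t_1$. From now on primes denote $\partial_y$, and $\partial_t$ is taken at fixed $y$. With $\kappa=\dot q_1/g$ and $\sigma=\dot g/g^2$, Eq.(\ref{E}) becomes
\begin{equation}\label{N}
B(\phi+w)+\sigma A(\phi+w)-\kappa A(\phi+w)'+g^{-1}Aw_t=0 .
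\end{equation}

Let $\mathcal H$ be the linear span of all differences between values of the triple $(w(\cdot,t),\kappa(t),\sigma(t))$, $t\in T$. Taking differences in (\ref{N}) removes $B(\phi)$. So each $(h,\mu,\nu)\in\mathcal H$ gives a linear equation
\begin{equation}\label{L}
-H\phi'''-(2h'+\nu)\phi''+(3h-\mu-2h'')\phi'+(3h'-h'''+\nu)\phi=r,
\end{equation}
where $H=h-\mu$ and $r$ is holomorphic in $G$.

If $\dim\mathcal H\ge6$, there are four linearly independent $h$ with $\mu=\nu=0$. The determinant of the four equations (\ref{L}) is a nonzero multiple of their Wronskian. By Cramer's rule $\phi$ extends meromorphically to $G$. By (\ref{N}) and Lemma 1 it is then holomorphic at $y_*$, a contradiction. Hence the functions $w(\cdot,t)$ span a finite-dimensional space.

\medskip
Step 2: for $i\ge2$, $\phi_i$ is an exponential polynomial, that is, a finite sum of polynomials times exponentials.

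Put $\psi_i(y)=\phi_i(y+q_1(t_1)-q_i(t_1))$ and $d_i=\dot q_1(t_1)-\dot q_i(t_1)$. At $t_1$ we have
\[
\partial_t^lw=\sum_{i\ge2}(g_i/g)\,d_i^{\,l}\,\psi_i^{(l)}+\cdots,
\]
where the dots are lower derivatives with constant coefficients. By Step 1 there is $l_0$ such that each of these functions is a linear combination of those with $l<l_0$. Take the relations with $l_0\le l\le l_1=l_0+N-2$, and differentiate the $l$-th one $l_1-l$ times in $y$. The $d_i$ are distinct and nonzero, so we can solve the resulting Vandermonde system for the $\psi_i^{(l_1)}$. This gives a linear system of ODEs with constant coefficients, which proves the claim.

Thus $w(\cdot,t)$ and all $h$ and $r$ are exponential polynomials. We absorb $w(\cdot,t_1)$ into $\phi$, so that $w(\cdot,t_1)=0$. The new $\phi$ is still not entire.

If $\mathcal H=0$, then $w=0$ and $\kappa,\sigma$ are constant. Hence $(1/g)^{\displaystyle\cdot}=-\sigma$ and $g^{-1}u_t+\kappa u_x-\sigma u=0$, which is (\ref{inv}). We now assume $\mathcal H\ne0$ and derive a contradiction.

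\medskip
Step 3: for every nonzero $(h,\mu,\nu)\in\mathcal H$, the function $h$ is nonconstant, and either $Ah=0$ or $h$ is a polynomial of degree one.

If $h$ were constant, (\ref{L}) would be a nontrivial equation with constant coefficients, and $\phi$ would be entire. So $H\not\equiv0$. By (\ref{L}), $\phi$ continues along every path avoiding the zeros of $H$, and (\ref{N}) persists.

Put $W=u-\dot q_1$ and $\Theta=W^2m$. Eq.(\ref{E}) gives
\[
\Theta'=-Wm_t .
\]
As functions of $t$, $W$ and $m$ belong to a finite-dimensional space of holomorphic functions that does not depend on $y$ or on the branch. Let $\|\cdot\|$ be the maximum norm on $T$. Finite dimensionality and the absence of zero divisors give
\[
\|m_t\|\le C\|m\|,\qquad\|W\|^2\|m\|\le C\|\Theta\| .
\]
Moreover $H$ and $Ah$ are fixed linear combinations of values of $W/g$ and of $m/g$, respectively. So $|H|\le C\|W\|$ and $|Ah|\le C\|m\|$. It follows that $\|\Theta'\|\le C\|\Theta\|/|H|$. Along a path from a fixed base point we obtain
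\begin{equation}\label{G}
|H^2Ah|\le C\|W\|^2|Ah|\le C'\|\Theta\|\le C''\exp\Big(C'''\int\frac{|dy|}{|H|}\Big).
\end{equation}

Suppose $Ah\not\equiv0$. On all but finitely many rays from $0$, one exponent of $H$ dominates. If $H$ grows exponentially on such a ray, then $H^2Ah$ is bounded there by (\ref{G}). If not, $H^2Ah$ has at most polynomial growth there. Hence the exponential polynomial $H^2Ah$ is a polynomial. Comparing extreme exponents shows that $H$ and $Ah$ have one exponent each. If that of $H$ is $\lambda$, that of $Ah$ is $\lambda$ or $0$, so $\lambda=0$ and $h$ is a polynomial. If its degree were at least two, (\ref{G}) would bound $H^2Ah$ on a ray, which is absurd.

\medskip
Step 4: there remain two cases.

\medskip
Case 1: some element of $\mathcal H$ has $h$ of degree one.

After scaling this element and translating $y$, we have $H=y$. Eq.(\ref{L}) reads
\begin{equation}\label{L1}
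-y\phi'''-(2+\nu)\phi''+(3y+2\mu)\phi'+(3+\nu)\phi=r .
\end{equation}
Its only finite singular point is $0$. It is regular singular, with exponents $0$, $1$ and $p=-\nu$, so Frobenius theory applies \cite[Ch.~4]{CL}. By (\ref{G}), $\|W\|$ has polynomial growth at infinity in every sector of the universal cover of $\mathbb C\setminus\{0\}$. The same is then true of $\phi$ and of differences of its branches.

Case 1.1: $p\notin\mathbb Z$. Then $\phi=\psi_0+y^p\psi$ with $\psi_0,\psi$ entire. Here $y^p\psi$ solves the homogeneous equation, and $\psi(0)\ne0$ because $\phi$ is not entire. The difference of two consecutive branches is a nonzero multiple of $y^p\psi$, so $\psi$ is a polynomial, of degree $d$ say. The highest power in the homogeneous equation gives $3(p+d)+3-p=0$. Thus $p<0$, contrary to Lemma 1.

Case 1.2: $p\in\mathbb Z$. Then $\phi=\sum_{l=0}^L\psi_l\log^ly$, where $\psi_L\ne0$ and the $\psi_l$ are holomorphic in $\mathbb C$ except for a possible pole at $0$. If $L=0$, Lemma 1 makes $\phi$ entire. If $L\ge1$, the coefficient of $\log^{2L}y$ in (\ref{N}) gives $B(\psi_L)=0$, so $\psi_L$ has no pole. Being a multiple of the $L$-th difference of branches, it has polynomial growth and is a polynomial. The highest power in $B(\psi_L)=0$ shows that it is constant. Then $\phi$ is unbounded at $0$, contrary to Lemma 1.

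\medskip
Case 2: $Ah=0$ for every element of $\mathcal H$.

Then $Aw=0$. The function $n=A\phi$ is not entire, and (\ref{N}) becomes
\[
(\phi+w-\kappa)n'+(2\phi'+2w'+\sigma)n=0 .
\]
Fix a nonzero element of $\mathcal H$, and write $H=ae^y+be^{-y}-\mu$ with $(a,b)\ne(0,0)$. With $\kappa_1=\kappa(t_1)$ and $\sigma_1=\sigma(t_1)$ we have
\begin{equation}\label{two}
Hn'+(2H'+\nu)n=0,\qquad(\phi-\kappa_1)n'+(2\phi'+\sigma_1)n=0 .
\end{equation}

Case 2.1: $\nu=0$. Then $n$ is a multiple of $H^{-2}$ and has a pole of order at least two. Variation of constants in $\phi-\phi''=n$ shows that $\phi$ has the form in Lemma 1 at this pole and is unbounded. This is a contradiction.

Case 2.2: $\nu\ne0$. The function $\rho=\phi-\kappa_1-(\sigma_1/\nu)H$ is not entire. By (\ref{two}), $\rho^2n$ is a constant $C_0\ne0$. Also $n=A\rho+C_1$ for a constant $C_1$. Therefore
\begin{equation}\label{alg}
\ell:=\frac{\rho'}\rho=\frac{H'+\nu/2}{H},\qquad\rho^3(1-\ell'-\ell^2)+C_1\rho^2=C_0 .
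\end{equation}
Since $\rho$ is not entire, $\ell$ has a pole. By (\ref{alg}), $\rho$ is algebraic over $\mathbb C(e^y)$. So every pole $y_0$ of $\ell$ is simple, with a rational residue $p\ne0$, and $\rho\sim c(y-y_0)^p$. The two terms on the left of (\ref{alg}) are then
\[
\big(-c^3p(p-1)+o(1)\big)(y-y_0)^{3p-2}\quad\mbox{and}\quad O\big((y-y_0)^{2p}\big).
\]
Their sum can equal $C_0\ne0$ only if $p=2/3$.

A multiple zero of $H$ would be a multiple pole of $\ell$. So all zeros of $H$ are simple, and at each of them $1+\nu/(2H')\in\{0,2/3\}$. If $ab\ne0$, there are two zeros with opposite values of $H'$. The corresponding two numbers add up to $2$, which is impossible.

If $b=0$, then $H'=\mu$ at the zeros, so $\nu=-2\mu/3\neq0$. As ${\rm Re}\,y\to-\infty$ on a horizontal line, $\ell\to1/3$, $\ell'\to0$ and $\rho\to0$. Then (\ref{alg}) gives $C_0=0$, a contradiction. The case $a=0$ is the same with ${\rm Re}\,y\to+\infty$. $\square$

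\medskip
We can now give the classification.

\medskip
\textbf{Theorem 2}: Let $\varepsilon\ne0$ and $N\ge1$. Let (\ref{S}) solve Eq.(\ref{E}) on an open set $\Omega\subset\mathbb R^2$, with real $C^\infty$ functions $g_j,q_j,\phi_j$. Suppose that no difference $q_i-q_j$, $i\ne j$, is constant on an interval. Then each point of a dense open subset of $\Omega$ has a neighborhood in which $u$ is of type (I), (II) or (III).

\medskip
\textbf{Proof}: It suffices to find one such neighborhood inside any given open set, so we may shrink freely. After discarding terms that vanish, we assume that $g_j\ne0$ and that the $\dot q_j$ are distinct. If $u=\dot q_j(t)$ on an open set, Eq.(\ref{E}) makes $u$ constant there. So we may also assume $u\ne\dot q_j$ for all $j$.

We first show that the profiles are analytic. Fix $t$ and put $\psi_j(x)=\phi_j(x-q_j(t))$. Applying $\partial_t^l\partial_x^{N-1-l}$ to Eq.(\ref{E}), for $0\le l\le N-1$, expresses
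\[
\sum_j(-\dot q_j)^l\,g_j\,(u-\dot q_j)\,\psi_j^{(N+2)}
\]
as a polynomial in lower derivatives of the $\psi_i$. Inverting the Vandermonde matrix gives an analytic system of ODEs for the $\psi_j$. Thus the $\phi_j$ extend holomorphically, and we can rescale to $\varepsilon=1$.

Next we approximate the curve $P(t)=(g_j(t),q_j(t))_j\in\mathbb C^{2N}$ by analytic curves that still give solutions. Expanding Eq.(\ref{E}) in a Taylor series at a fixed $x$ turns it into a linear system $\mathcal M(P)\dot P=F(P)$, with countably many rows and holomorphic coefficients. Let $Z$ be a connected, locally closed complex submanifold of least dimension that contains $P(t)$ for $t$ in some subinterval. A holomorphic function on $Z$ that vanishes along such a subarc vanishes identically. Otherwise a smaller subarc would lie in a smooth stratum of its zero set.

Write the system in coordinates on $Z$, near a point of the arc where the rank of $\mathcal M$ along the arc is maximal. Applying the last observation to minors shows that $\mathcal M$ and $(\mathcal M\,|\,F)$ have the same constant rank on $Z$ near this point. So the system is equivalent to
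\[
\dot P=X_0(P)+\sum_le_l(t)X_l(P),
\]
with holomorphic vector fields $X_l$ and free functions $e_l$. For our curve the $e_l$ are continuous. Approximating them by polynomials gives analytic curves that converge to $P$ in $C^1$ on a fixed interval.

Lemma 2 applies to the corresponding solutions, and its conclusion extends by analyticity to a fixed rectangle. Normalizing $(\alpha_0,\alpha_1,\beta)$ and passing to the limit, we find that $u$ satisfies $m=0$ or (\ref{inv}). In the original variables $u$ is real, so the constants in (\ref{inv}) can be taken real. The conclusion follows:
\begin{itemize}
\item If $m=0$, then $u$ is of type (III).
\item If $\alpha_1=0$, then $u$ is of type (I). It is constant when also $\alpha_0=0$.
\item If $\alpha_1\ne0$, then $(t-t_0)u_t+\delta u_x+u=0$, and $u$ is of type (II). $\square$
\end{itemize}

\section{The implicit linear structure and superposition of weak traveling waves}

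Peakons, cuspons and stumpons solve Eq.(\ref{E}) only in the weak sense. This means that, in distributions,
\begin{equation}\label{W}
Au_t+\Big(\frac32u^2+\frac\varepsilon2u_x^2-\frac\varepsilon2(u^2)_{xx}\Big)_x=0 .
\end{equation}
The next theorem includes all such waves. It assumes neither boundedness nor any admissibility condition.

\medskip
\textbf{Theorem 3}: Let $\varepsilon\ne0$, let $c_1,\dots,c_N$ be distinct real numbers, and let $\phi_j\in H^1_{\rm loc}(\mathbb R)$ be real. Then $u=\sum_j\phi_j(x-c_jt)$ solves Eq.(\ref{W}) on $\mathbb R^2$ if and only if it is a single weak traveling wave solution, or
\begin{equation}\label{lin}
u=\sum_{j=1}^N\Big(a_je^{(x-c_jt)/\sqrt\varepsilon}+b_je^{-(x-c_jt)/\sqrt\varepsilon}\Big)
\end{equation}
with constants $a_j,b_j$.

\medskip
\textbf{Proof}: Sufficiency is clear, and so is the case $N=1$. Let $N\ge2$, and assume that $u$ is a solution but not a traveling wave. Put $D_j=\partial_t+c_j\partial_x$. We shall use the following fact. If $\sum_{j=1}^nf_j(x-c_jt)=0$ on an open set, applying $\prod_{i\ne j}D_i$ gives $f_j^{(n-1)}=0$ there.

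\medskip
Step 1: $\phi_j$ is smooth near $x-c_jt$ unless $u(x,t)=c_j$.

Write $y=x-c_jt$, $\phi=\phi_j$ and $u=\phi(y)+w(y,t)$. For $\chi\in C_c^\infty(\mathbb R)$ put
\[
\chi_0=\int\chi\,dt,\qquad h=\int\chi w\,dt,\qquad\Lambda=\chi_0(\phi-c_j)+h=\int\chi\,(u-c_j)\,dt .
\]
The function $h$ is smooth, being a sum of convolutions. Integrating Eq.(\ref{W}) in $x$ and testing with $\chi$ at fixed $y$ gives
\begin{equation}\label{av}
\varepsilon(\Lambda\phi')'=\chi_0\Big(\frac\varepsilon2\phi'^2+\frac32\phi^2-c_j\phi\Big)+(3h-\varepsilon h'')\phi+r,
\end{equation}
where
\[
r={\rm const}+\int\chi\Big[\frac32w^2+\frac\varepsilon2w_y^2-\frac\varepsilon2(w^2)_{yy}-\sum_{i\ne j}c_iA\phi_i\Big]dt .
\]
The terms of $r$ that involve only one profile are smooth. The others are built from integrals $\int\chi(t)F(y+at)G(y+bt)\,dt$ with distinct nonzero $a,b$. The operator $\partial_y-a^{-1}\partial_t$ annihilates the factor $F$, and $\partial_y-b^{-1}\partial_t$ annihilates $G$. Integrating by parts in $t$, we can thus place each $y$-derivative on whichever factor we wish. So the integral is $C^{n+n'}$ if $F\in H^n$ and $G\in H^{n'}$ near the arguments involved.

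Fix $l$, and let $\Omega_l$ be the open set where $u\ne c_i$ for all $i\ne l$. Suppose that at each point of $\Omega_l$ all profiles other than $\phi_l$ are locally $H^n$. This holds for $n=1$. For $j\ne l$, take $\chi\ge0$ supported close to the time of a given point of $\Omega_l$. Then locally $\Lambda\ne0$ and $r\in C^{n-1}$. Eq.(\ref{av}) gives first $\phi_j\in C^1$, and then successively $\phi_j\in C^{n+1}$. By induction these profiles are smooth. A point with $u\ne c_j$ lies in some $\Omega_l$ with $l\ne j$, so the claim follows.

If $\phi_j$ is not smooth near $y_0$, then $u=c_j$ on the whole line $x-c_jt=y_0$. Lines with different speeds cross. Hence all profiles except possibly one, say $\phi_1$, are smooth on $\mathbb R$.

\medskip
Step 2: $\partial^NA\phi_j=0$ wherever $\phi_j$ is smooth.

Theorem 2 applies on the open set $\Omega$ where $u\notin\{c_1,\dots,c_N\}$. Suppose $u$ is locally of type (II). The coefficient of $(t-t_0)^{-N-1}$ in $D_1\cdots D_Nu=0$ gives $\prod_{l=1}^N(l+\delta\partial)\phi=0$ for the self-similar profile $\phi$. So $\phi$ is entire and Theorem 1 applies. A ramp is not annihilated by $D_1\cdots D_N$. Hence, on a dense open subset of $\Omega$, $u$ is locally of type (I) or (III).

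Suppose now that $\phi_j$ is smooth and $\partial^NA\phi_j\ne0$ on an interval $J$. Let $\Sigma$ be the strip $x-c_jt\in J$. The fact stated at the beginning excludes, in $\Sigma$, both type (III) and type (I) with $c\ne c_j$. So $D_ju=0$ in $\Sigma\cap\Omega$. On each line of the strip, $u$ is continuous, and it is locally constant where its value lies outside a finite set. It is therefore constant on the line. Thus
\[
D_ju=\sum_{i\ne j}(c_j-c_i)\phi_i'(x-c_it)=0\quad\mbox{in }\Sigma .
\]
Every line with another speed meets $\Sigma$, so all $\phi_i$ with $i\ne j$ are polynomials. Then $D_ju$ is a polynomial vanishing in $\Sigma$, and $u$ is a traveling wave. This contradicts our assumption.

\medskip
Step 3: $\phi_1$ is entire.

By Step 2, $\phi_2,\dots,\phi_N$ are exponential polynomials. Use the notation of Step 1 with $j=1$. Since $u$ is not a traveling wave, $w$ depends on $t$. So we can choose $\chi$ with $\chi_0=0$ and $h\not\equiv0$. Eq.(\ref{av}) becomes
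\begin{equation}\label{fin}
\varepsilon(h\phi''+h'\phi'+h''\phi)-3h\phi=r,
\end{equation}
with $h$ and $r$ entire. Thus $\phi$ is smooth between the isolated zeros of $h$. By Step 2 it equals an exponential polynomial on each such interval.

Let $y_0$ be a zero of $h$, of order $n\ge1$. The exponential polynomials on its two sides both solve (\ref{fin}) and agree at $y_0$. If their difference were nonzero, it would vanish at $y_0$ to some order $p\ge1$. The lowest term of the homogeneous equation would give
\[
p(p-1)+np+n(n-1)=0,
\]
which is impossible. So $\phi_1$ is one exponential polynomial on all of $\mathbb R$.

\medskip
Now $u$ is entire in $x$, nonconstant and defined for all real $t$. Theorem 1 gives $Au=0$. Hence the $A\phi_j$ are polynomials $p_j$ with $\sum p_j(x-c_jt)=0$. Since $A$ is bijective on polynomials in $(x,t)$, the polynomial parts of the $\phi_j$ cancel in the sum. This leaves (\ref{lin}). $\square$

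\section{Conclusions}

The implicit linear structure accounts for every true superposition of the kinds considered here. For smooth waves with distinct phases, the only other solutions are, locally on a dense open set, single traveling waves and self-similar waves. For weak waves with constant amplitudes and speeds, the only other solutions are single traveling waves, so the problem for $N$ waves reduces to the one-wave problem of \cite{Liu,Le}. For entire profiles, Theorem 1 applies with arbitrary $C^1$ amplitudes and phases, distinct or not.

\medskip
\textbf{Remark}: The results pass to Eq.(\ref{DGH}) through the change of variables in the Introduction, the constant $u_0$ counting as one more wave. The Camassa-Holm equation is the case $\varepsilon=1$, $\gamma=0$. Constant amplitudes and speeds are essential in Theorem 3, as the multipeakons $\sum p_j(t)e^{-|x-q_j(t)|}$ of \cite{CH} show. Between their peaks they are of type (III), in agreement with Theorem 2. We have not treated sums in which several non-entire profiles share one phase but have independent amplitudes.

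\end{document}
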